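\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\gR}{\gamma_{\mathrm R}}

\title{Optimal alignments of related sequences:\\ a short proof of the logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two random sequences are obtained from a common ancestor by mutations and deletions. Lember, Matzinger and Vollmer proved that, under an entropy condition, the highest and the lowest alignment realizing a longest common subsequence are within logarithmic distance of each other. We give a short proof of their three theorems to this effect. When letters are indexed by their ancestors, it is enough to study alignments that lie strictly on one side of the diagonal, and these can be handled by revealing one letter at a time. The proof applies to all optimal alignments, and it removes one term from the entropy condition.
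\end{abstract}

\section{Introduction}

Consider two words $X$ and $Y$ over a finite alphabet $\A$. An \emph{alignment} is a set of pairs $(i_1,j_1),\dots,(i_k,j_k)$, strictly increasing in both coordinates, such that $X_{i_t}=Y_{j_t}$ for all $t$. It is \emph{optimal} if $k$ is as large as possible, and it then spells a \emph{longest common subsequence} (LCS). For random words of length $n$, the length $L_n$ of the LCS has been studied since the work of Chv\'atal and Sankoff \cite{CS}.

Optimal alignments are rarely unique. In the plane they all lie between a highest one, $H$, and a lowest one, $L$. Lember, Matzinger and Vollmer \cite{LMV} proposed the distance between $H$ and $L$ as an indicator of common ancestry, and proved that it is $O(\ln n)$ for sufficiently related words. The indicator was tried on DNA sequences in \cite{HLM}. For independent words, closeness of optimal alignments to the diagonal, on a much coarser scale, is studied in \cite{HM}.

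This note gives a short proof of the theorems of \cite{LMV}. We leave a blank wherever a letter is deleted, so that letters with the same ancestor have the same coordinate. A maximal run of aligned pairs above the diagonal then spans a square on the diagonal, and the run can be exchanged for any other alignment in that square. In a large square, however, an alignment confined to one side of the diagonal is very unlikely to be optimal. Hence the runs are short.

\begin{example}
The words $X=\mathrm{ACGTA}$ and $Y=\mathrm{ACTGA}$ might descend from six ancestral sites as follows, where $*$ is a blank:
\[
\begin{array}{c|cccccc}
\text{site}&1&2&3&4&5&6\\ \hline
x&\mathrm A&*&\mathrm C&\mathrm G&\mathrm T&\mathrm A\\
y&\mathrm A&\mathrm C&*&\mathrm T&\mathrm G&\mathrm A
\end{array}
\]
In terms of sites, $H=\{(1,1),(3,2),(4,5),(6,6)\}$. Its only run above the diagonal is the pair $(4,5)$, which spans the square $\{4,5\}^2$. Exchanging this pair for $(5,4)$ gives $L$.
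\end{example}

\subsection{Main results and plan of the paper}

\paragraph{Related sequences.}
The model is that of \cite{LMV}. Let $Z_1,Z_2,\dots$ be i.i.d.\ letters. Each $Z_s$ is sent twice, independently, through a fixed transition matrix, with outputs $\xi_s$ and $\eta_s$. Thus the pairs $(\xi_s,\eta_s)$ are i.i.d., and their law is symmetric. Each output is independently kept with probability $p\in(0,1]$, and is otherwise deleted. The kept $\xi$'s, in order, are $X_1,X_2,\dots$, and the kept $\eta$'s are $Y_1,Y_2,\dots$.

Let $p_c:=P(\xi_1=c)$. We take $|\A|\ge2$ and all $p_c>0$, so that the following quantities are defined:
\begin{gather*}
\bar p:=\max_c p_c,\qquad q:=1-\min_c p_c,\qquad
\bar q:=1-\min_{c,c'}P(\xi_1=c\mid\eta_1=c'),\\
p_o:=\sum_c p_c^2,\qquad \rho:=\frac{p_o\bar q}{\bar p q}.
\end{gather*}
Averaging over $c'$ shows that $q\le\bar q$. Let $\gR$ be the almost sure limit of $L_n/n$; its existence is checked in Section~\ref{sec:prelim}. With the binary entropy $h_2(\theta):=-\theta\log_2\theta-(1-\theta)\log_2(1-\theta)$, put
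\[
\Phi(\theta):=\theta\log_2\bar p+(1-\theta)\log_2(q\bar q)+2h_2(\theta),\qquad 0\le\theta\le1 .
\]
The hypothesis of \cite{LMV} is
\begin{equation}\label{old}
\Phi(\gR)+\bigl((1-\gR)\wedge\gR\bigr)\log_2(\rho\vee1)<0,
\end{equation}
where $\wedge$ and $\vee$ denote minimum and maximum. The second term is nonnegative, so \eqref{old} implies the hypothesis that we use:
\begin{equation}\label{cond}
\Phi(\gR)<0 .
\end{equation}

\paragraph{Fixed length.}
Let $h(U,V)$ be the Hausdorff distance between two alignments in the maximum norm. It is the least $r$ such that every point of either alignment is within $r$ of some point of the other. Given $\alpha_n$, the \emph{restricted} distance $h_o(U,V)$ asks this only of the points $(i,j)$ with $i\le n(1-\alpha_n)$. The \emph{graph} of $U$ is the piecewise linear function $U(\cdot)$ through $(0,0)$ and the points of $U$.

\begin{theorem}\label{thm1}
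Assume \eqref{cond}, and let $X=X_1\dots X_n$ and $Y=Y_1\dots Y_n$. There are constants $M,C,D<\infty$ such that, with $\alpha_n:=M\sqrt{16\ln n/(pn)}$ and for all large $n$,
\[
P\bigl(h_o(U,V)>C\ln n\text{ for some optimal alignments }U,V\bigr)\le Dn^{-2}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
In the setting of Theorem~\ref{thm1}, with the same constants and for all large $n$, the following holds with probability at least $1-Dn^{-2}$. The graphs of any two optimal alignments $U,V$ are defined on $[0,n(1-\alpha_n)]$, and on this interval $|U(z)-V(z)|\le2C\ln n$.
\end{theorem}

\paragraph{Random length.}
If the number of ancestors is fixed, no points need to be left out.

\begin{theorem}\label{thm3}
Assume \eqref{cond}, and let $X$ and $Y$ consist of the kept descendants of $Z_1,\dots,Z_{\lfloor n/p\rfloor}$. There are constants $C_r,D_r<\infty$ such that
\[
P\bigl(h(U,V)>C_r\ln n\text{ for some optimal alignments }U,V\bigr)\le D_rn^{-2}.
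\]
\end{theorem}

Taking $U=H$ and $V=L$ gives Theorems 1.1--1.3 of \cite{LMV}. For the Euclidean norm, multiply $C$ and $C_r$ by $\sqrt2$.

\paragraph{Earlier work.}
Several ideas below come from \cite{LMV}. One is a first moment count, in the tradition of \cite{CS}, that uses the mismatches forced on an extremal alignment \cite[Corollary 2.1 and Lemma 5.1]{LMV}. The others are the use of subadditivity and bounded differences on the ancestral sites, and the union bound over windows of at least logarithmic length. No result of \cite{LMV} is assumed.

The closest later work known to us is by Ganesh and Sy \cite{GS}, on the edit distance between a uniform binary word and a slightly mutated copy of it. They rule out long departures from the true alignment by replacing them with pieces of that alignment. They also use the fact that, off the diagonal, the letter with the larger index is independent of the comparisons made so far. Both ideas have counterparts here. Their theorem assumes small mutation probabilities and does not cover the range \eqref{old}.

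The simplification comes from bounding a smaller class of alignments. The key lemma of \cite{LMV} treats all alignments that never pair two letters with the same ancestor. We treat only those on one side of the diagonal, and only in squares of sites. This dispenses with the analysis of dependence groups, the extension to words of unequal length, the strict monotonicity of the LCS constant in the ratio of the lengths, and the regeneration estimates that locate related pairs. Fixed and random lengths are covered by the same lemma.

Section~\ref{sec:prelim} sets up the coordinates. Section~\ref{sec:oneside} shows that one-sided alignments fall short of the optimum by a linear amount. Section~\ref{sec:proofs} contains the exchange argument and deduces the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Site coordinates}

Put $x_s:=\xi_s$ if $\xi_s$ is kept, and $x_s:=*$ otherwise. Define $y_s$ from $\eta_s$ in the same way. The pairs $(x_s,y_s)$ are i.i.d.\ with a symmetric law. Let $n_x(s)$ be the number of non-blank symbols among $x_1,\dots,x_s$, with $n_x(s):=0$ for $s\le0$, and let $a^x(i)$ be the site of the $i$th non-blank symbol. Define $n_y$ and $a^y$ likewise.

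A \emph{site alignment} is a set of pairs $(a_1,b_1),\dots,(a_k,b_k)$, strictly increasing in both coordinates, with $x_{a_t}=y_{b_t}\ne*$ for all $t$. Let $X$ and $Y$ be obtained from $x_1\dots x_{m_x}$ and $y_1\dots y_{m_y}$ by erasing the blanks. Then
\begin{equation}\label{map}
(a,b)\mapsto\bigl(n_x(a),n_y(b)\bigr)
\end{equation}
induces a size-preserving bijection from the site alignments in $[1,m_x]\times[1,m_y]$ to the alignments of $X$ and $Y$. The map \eqref{map} does not increase distances.

A site alignment is \emph{upper} if $a_t<b_t$ for all $t$, and \emph{lower} if $a_t>b_t$ for all $t$. For an interval $I$ consisting of $|I|$ sites, let $\Lambda(I)$ be the largest size of a site alignment in $I\times I$. Let $\Lambda^+(I)$ and $\Lambda^-(I)$ be the largest sizes of an upper and of a lower one. For $I=[1,m]$ we write $\Lambda_m$ and $\Lambda_m^\pm$. We shall use twice that \emph{a site occurs in at most two pairs of a site alignment}, once in each coordinate.

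\subsection*{Two standard tools}

We use Kingman's theorem \cite{K} in the following form. Let $G(I)\in[0,|I|]$ be a function, not depending on the position of $I$, of the terms of an i.i.d.\ sequence indexed by the interval $I$. If $G(I\cup J)\ge G(I)+G(J)$ for disjoint adjacent intervals, then $G([1,m])/m$ converges to a constant, almost surely and in mean.

McDiarmid's inequality \cite{McD} concerns a function $W$ of $m$ independent variables. If changing one variable changes $W$ by at most $\kappa$, then for $t>0$
\begin{equation}\label{mcd}
P(W\le EW-t)\vee P(W\ge EW+t)\le\exp\bigl[-2t^2/(\kappa^2m)\bigr].
\end{equation}

\subsection*{The constant $\gR$}

By Kingman's theorem, $\Lambda_m/m$ converges to a constant $\lambda$. We have
\[
\Lambda_{a^x(n)\wedge a^y(n)}\le L_n\le\Lambda_{a^x(n)\vee a^y(n)},
\]
and both $a^x(n)/n$ and $a^y(n)/n$ tend to $1/p$ almost surely. Hence $L_n/n\to\gR:=\lambda/p$ almost surely, and
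\begin{equation}\label{limit}
E\Lambda_m/m\to p\gR .
\end{equation}
Aligning only the copies of one most probable letter shows that $\gR\ge\bar p$.

\section{Alignments on one side of the diagonal}\label{sec:oneside}

\subsection{The key lemma}

\begin{lemma}\label{key}
Let $k,N$ be positive integers with $1-q\le k/N<1$. Conditionally on any pattern of blanks with $n_x(m)\vee n_y(m)\le N$, the probability that $\Lambda^+_m\ge k$ is at most $2^{N\Phi(k/N)}$.
\end{lemma}

\begin{proof}
A \emph{candidate} is a list $(a_1,b_1),\dots,(a_k,b_k)$ in $[1,m]^2$, strictly increasing in both coordinates, such that $a_t<b_t$ and $x_{a_t},y_{b_t}$ are non-blank for all $t$. The set of candidates depends only on the pattern of blanks. Put $a_0:=0$ and $b_{k+1}:=m+1$. Call a candidate \emph{tight} if, for every $t$,
\begin{itemize}
\item[(T1)] $x_s\ne x_{a_t}$ for every non-blank $x_s$ with $a_{t-1}<s<a_t$;
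\item[(T2)] $y_{b_t}=x_{a_t}$;
\item[(T3)] $y_s\ne y_{b_t}$ for every non-blank $y_s$ with $b_t<s<b_{t+1}$.
\end{itemize}
If $\Lambda_m^+\ge k$, then a tight candidate exists. Indeed, among the upper alignments of size $k$, take one that maximizes $\sum_t(b_t-a_t)$. If (T1) or (T3) failed at a site $s$, then moving $a_t$, respectively $b_t$, to $s$ would increase this sum.

Fix a candidate, and let $g_t$ and $g'_t$ be the numbers of sites $s$ involved in (T1) and (T3). For $t=1,\dots,k$ in turn, reveal $x_{a_t}$, then the letters $x_s$ of (T1), then $y_{b_t}$, then the letters $y_s$ of (T3). This order is deterministic, no letter is revealed twice, and each condition compares the letter being revealed with one already known.

When $y_s$ is revealed in round $t$, we have $s\ge b_t>a_t$, so $x_s$ has not yet been revealed. Thus $y_s$ is independent of everything revealed before it. It meets its condition with conditional probability at most $\bar p$ in (T2), and at most $q$ in (T3). When $x_s$ is revealed, the only earlier letter on which it can depend is $y_s$. So it meets (T1) with conditional probability at most $q\vee\bar q=\bar q$. The candidate is therefore tight with probability at most
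\[
\bar p^{\,k}\,\bar q^{\,|g|}\,q^{|g'|},\qquad\text{where }|g|:=g_1+\dots+g_k .
\]

The vectors $g$ and $g'$ determine the candidate, and $|g|,|g'|\le N-k$. Put $\theta:=k/N$. For $r\in\{q,\bar q\}$ we have $r\ge1-\theta$, so summing $k$ geometric series gives
\[
\sum_{|g|\le N-k}r^{|g|}
\le\Bigl(\frac r{1-\theta}\Bigr)^{N-k}\sum_{g\in\{0,1,\dots\}^k}(1-\theta)^{|g|}
=\frac{r^{N-k}}{(1-\theta)^{N-k}\,\theta^k}
=r^{N-k}\,2^{Nh_2(\theta)} .
\]
Hence the expected number of tight candidates is at most $\bar p^{\,k}(q\bar q)^{N-k}2^{2Nh_2(\theta)}=2^{N\Phi(\theta)}$.
\end{proof}

\subsection{A large deviation inequality}

\begin{lemma}\label{gap}
Assume \eqref{cond}. There is $\delta>0$ such that, for all large $m$,
\[
P\bigl(\Lambda_m\le(\Lambda_m^+\vee\Lambda_m^-)+\delta m\bigr)\le2\exp[-\delta^2m/8].
\]
\end{lemma}

\begin{proof}
We have $\gR\ge\bar p\ge1-q$. Moreover $\gR\ne1-q$ by \eqref{cond}, because
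\[
\Phi(1-q)=(1-q)\log_2\frac{\bar p}{(1-q)^2}+q\log_2\frac{\bar q}{q}\ge0 .
\]
By continuity there is $\theta\in(1-q,\gR)$ with $\Phi(\theta)<0$. Put $\delta:=p(\gR-\theta)/3$.

Let $N:=\lfloor pm+m^{2/3}\rfloor$ and $k:=\lceil\theta N\rceil$, and let $m\to\infty$. By Chebyshev's inequality, $P(n_x(m)\vee n_y(m)>N)\to0$. Since $k/N\to\theta$, Lemma~\ref{key} gives $P(\Lambda_m^+\ge k)\to0$. As $\Lambda_m^+\le m$ and $k/m\to p\theta$, it follows that $\limsup E\Lambda_m^+/m\le p\theta$. By \eqref{limit}, the variable $W:=\Lambda_m-\Lambda_m^+$ has mean at least $2\delta m$ for all large $m$.

Changing one pair $(x_s,y_s)$ destroys at most two pairs of any site alignment. It therefore changes each of $\Lambda_m$ and $\Lambda_m^+$ by at most $2$. Now \eqref{mcd} with $\kappa=4$ gives $P(W\le\delta m)\le\exp[-\delta^2m/8]$. By symmetry, the same bound holds for $\Lambda_m-\Lambda_m^-$.
\end{proof}

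\section{Proofs of the main results}\label{sec:proofs}

Fix $\delta$ as in Lemma~\ref{gap}. Call an interval $I$ of sites \emph{good} if
\[
\Lambda(I)>\bigl(\Lambda^+(I)\vee\Lambda^-(I)\bigr)+\delta|I| .
\]

\subsection{The location of optimal alignments}

The next lemma is deterministic.

\begin{lemma}\label{loc}
Let $m_x,m_y,d$ be positive integers such that every interval $I\subset[1,m_x\vee m_y]$ with $|I|\ge d$ is good. Put
\[
T:=(m_x\wedge m_y)-2|m_x-m_y|/\delta .
\]
Let $U$ and $V$ be site alignments of maximal size in $[1,m_x]\times[1,m_y]$.
\begin{itemize}
\item[\rm(i)] If $(a,b)\in U$ and $a\wedge b\le T$, then $|a-b|<d$.
\item[\rm(ii)] Every interval of $d$ sites in $[1,T]$ contains a coordinate of some pair of $U$.
\item[\rm(iii)] If $T\ge d$, then every $(a,b)\in U$ with $a\le T$ is within $3d$ of some pair of $V$ in the maximum norm.
\end{itemize}
\end{lemma}

\begin{proof}
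(i) By symmetry, suppose $a<b$. Let $(a_r,b_r),\dots,(a_s,b_s)$ be the maximal run of consecutive pairs of $U$ that contains $(a,b)$ and satisfies $a_t<b_t$ throughout. Put
\[
I:=[a_r,b_s],\qquad J:=I\cap[1,m_x\wedge m_y].
\]
The run is an upper alignment in $I\times I$. By maximality of the run, its neighbours in $U$, if they exist, satisfy
\[
b_{r-1}\le a_{r-1}<a_r,\qquad a_{s+1}\ge b_{s+1}>b_s .
\]
So we may exchange the run for any site alignment in $J\times J$. Since $U$ has maximal size,
\[
\Lambda(J)\le s-r+1\le\Lambda^+(I).
\]
Also $\Lambda(I)\le\Lambda(J)+2|I\setminus J|$, because each site occurs in at most two pairs.

Suppose that $|I|\ge d$. Then $I$ is good, and
\[
\delta|I|<\Lambda(I)-\Lambda^+(I)\le2|I\setminus J|\le2|m_x-m_y| .
\]
Thus $I$ contains a site beyond $m_x\wedge m_y$, and $|I|<2|m_x-m_y|/\delta$. So all sites of $I$ exceed $T$, which is impossible because $a\in I$ and $a\le T$. Hence $b-a<|I|<d$.

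(ii) Suppose that such an interval $I$ contains no coordinate of $U$. By (i), no pair of $U$ has one coordinate on each side of $I$. So any site alignment in $I\times I$ can be added to $U$. Since $I$ is good, $\Lambda(I)>0$, and this contradicts the maximality of $U$.

(iii) Choose an interval of $d$ sites in $[1,T]$ that contains $a$. By (ii), applied to $V$, it contains a coordinate of some $(a',b')\in V$. By (i), $|a'-b'|<d$ and $|a-b|<d$. So $a'$ and $b'$ are both within $2d$ of $a$, and $b'$ is within $3d$ of $b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $M:=2+2/\delta$, $C:=100/\delta^2$ and $D:=16/p^2$, and put
\[
m:=\lfloor2n/p\rfloor,\qquad d:=\lceil32\delta^{-2}\ln n\rceil,\qquad u:=2\sqrt{n\ln n/p}.
\]
Then $n\alpha_n=2Mu$. From now on $n$ is large; in particular $3d\le C\ln n$. Consider the events
\begin{align*}
B_n&:=\{\text{every interval $I\subset[1,m]$ with $|I|\ge d$ is good}\},\\
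F_n&:=\{|n_x(s)-ps|\vee|n_y(s)-ps|\le u\text{ for }s=1,\dots,m\}.
\end{align*}
We apply Lemma~\ref{gap} to each interval and \eqref{mcd} with $\kappa=1$ to each count. The union bound gives
\begin{equation}\label{events}
P(B_n^c)\le2m^2e^{-\delta^2d/8}\le\frac8{p^2n^2},\qquad
P(F_n^c)\le4me^{-2u^2/m}\le\frac8{pn^3}.
\end{equation}
Hence $P(B_n\cap F_n)\ge1-Dn^{-2}$.

Suppose that $B_n\cap F_n$ holds. Then $n_x(m)\wedge n_y(m)\ge n$, so $m_x:=a^x(n)$ and $m_y:=a^y(n)$ are at most $m$, and Lemma~\ref{loc} applies. By $F_n$, both $pa^x(i)$ and $pa^y(i)$ are within $u$ of $i$ for all $i\le n$. In particular $pT\ge n-u-4u/\delta$. For $i\le n(1-\alpha_n)+1$ we get
\[
pa^x(i)\le n-2Mu+1+u\le pT-2u+1 .
\]
Since $d=o(u)$, it follows that
\begin{equation}\label{range}
a^x(i)+2d\le T\qquad\text{for }1\le i\le n(1-\alpha_n)+1 .
\end{equation}
So Lemma~\ref{loc}(iii) applies to every point that counts in the definition of $h_o$. The map \eqref{map} does not increase distances, and therefore $h_o(U,V)\le3d\le C\ln n$ for all optimal alignments $U,V$. \qed

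\subsection{Proof of Theorem \ref{thm2}}

We stay on $B_n\cap F_n$. Given $z\in[0,n(1-\alpha_n)]$, put $i:=\lfloor z\rfloor+1$ and $\sigma:=a^x(i)$. Let $U$ be any optimal alignment.

By \eqref{range}, the interval $[\sigma+d+1,\sigma+2d]$ lies in $[1,T]$. By parts (ii) and (i) of Lemma~\ref{loc}, some point of $U$ has both its sites in $(\sigma,\sigma+3d)$. This point has abscissa at least $i>z$ and ordinate at most $n_y(\sigma+3d)$.

If $\sigma>2d$, the interval $[\sigma-2d,\sigma-d-1]$ likewise gives a point of $U$ with both sites in $(\sigma-3d,\sigma)$. It has abscissa at most $i-1\le z$ and ordinate at least $n_y(\sigma-3d)$. If $\sigma\le2d$, the origin has these two properties.

The graph of $U$ is therefore defined at $z$, and since it is nondecreasing,
\[
n_y(\sigma-3d)\le U(z)\le n_y(\sigma+3d).
\]
These bounds do not depend on $U$, and they differ by at most $6d\le2C\ln n$. \qed

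\subsection{Proof of Theorem \ref{thm3}}

On $B_n$, apply Lemma~\ref{loc} with $m_x=m_y=\lfloor n/p\rfloor$. Now $T=m_x\ge d$, so part (iii) covers every aligned pair. Hence $h(U,V)\le3d\le C\ln n$ for all optimal alignments $U,V$. By \eqref{events}, the theorem holds for large $n$ with $C_r=C$ and $D_r=D$. Enlarging $D_r$ covers the remaining values of $n$. \qed

\end{document}
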